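# The density of states of random band matrices to all orders, uniformly in the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disertori and Lager proved that the averaged density of states of a particular two-dimensional Gaussian band matrix agrees with the semicircle law up to $W^{-2+o(1)}$ on part of the bulk. We show that the true error is of order $W^{-4}(\ln W)^2$, and we compute its coefficient on the whole bulk. This follows from an expansion to all orders on the real axis, uniform in the volume. The expansion holds in every dimension, for general variance profiles, and for real or complex non-Gaussian entries. The proof uses neither supersymmetry nor localization.

## 1. Introduction

Let $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, with periodic sup-distance $|x-y|$. Let $J$ be a symmetric stochastic matrix on $\mathbb T$. Let $H$ be Hermitian with $H_{xy}=J_{xy}^{1/2}\xi_{xy}$, where the $\xi_{xy}$ are centred and independent up to symmetry. Put
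$$s_x(z)=\mathbb E\,(z-H)^{-1}_{xx},\qquad \rho_x(E)=-\tfrac1\pi\operatorname{Im}s_x(E+i0),\qquad \vartheta=\max_{x,y}J_{xy}.$$
Let $m(z)$ solve $m+1/m=z$, with $|m|<1$ for $\operatorname{Im}z>0$, and continue it analytically through $(-2,2)$. Then $\rho_{sc}(E)=-\frac1\pi\operatorname{Im}m(E)=\frac1{2\pi}\sqrt{4-E^2}$.

In the *complex Gaussian case*, $\xi_{xy}$ is standard complex Gaussian for $x\ne y$ and $\xi_{xx}$ is standard real Gaussian. The *Laplacian model* is the complex Gaussian case with $J=(1-W^2\Delta)^{-1}$.

### Previous results

For the Laplacian model in infinite volume, the best bounds I know are the following.

| $d$ | bound on $\rho-\rho_{sc}$ | energies | source |
|---|---|---|---|
| 1 | $CW^{-2}$ | whole bulk | Disertori–Lohmann–Sodin [DLS], after [SS] |
| 2 | $W^{-2}e^{C(\ln W)^\alpha}$ | $\eta<\lvert E\rvert\le1.8$ | Disertori–Lager [DL] |
| 3 | $CW^{-2}$ | within $\lvert E\rvert\le 1.8$ | Disertori–Pinson–Spencer [DPS] |

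The works [DLS, DL, DPS] also bound derivatives of $\rho$. As noted in [PSSS], the supersymmetric methods can produce expansions, but they depend on this particular covariance. A special Gaussian orbital model is treated in [CFGK].

For Gaussian block models in $d=1$, pointwise convergence was recently proved by Fan and Zou [FZ], using localization, and at critical band width by Ghosal and Remy [GR]. For general Gaussian profiles, [PSSS] gives the upper bound $\rho\le C$. Sodin's expansion [S] and the local laws [EKYY, YY, DYYY] concern $\operatorname{Im}z>0$.

### Assumptions

Fix $c_0\in(0,1]$, $C_0$ and an integer $k_0\ge1$.

* **(J1)** $\sum_yJ_{xy}e^{c_0|x-y|/W}\le C_0$ and $\sum_yJ_{xy}^{1+c_0}\le C_0W^{-dc_0}$.
* **(J2)** $J_{xx}\ge c_0W^{-d}$. Also $(J^k)_{xy}\ge c_0W^{-d}$ for $|x-y|\le c_0W$ and $k\in\{k_0,k_0+1\}$.
* **(X1)** $\mathbb E|\xi_{xy}|^k\le C_k$ for all $k$, and $\mathbb E|\xi_{xy}|^2=1$ for $x\neq y$. Either $H$ is real, or $\mathbb E\xi_{xy}^2=0$ for all $x\ne y$.
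* **(X2)** Each $\xi_{xx}$ has a smooth density $\varphi_x$ with $\int_{\varphi_x>0}|\varphi_x^{(k)}|^2/\varphi_x\le C_k$ for all $k$.

The off-diagonal entries may be discrete. The profile assumptions hold in the following cases.

* $J_{xy}\propto f((x-y)/W)$, where $f\ge 0$ is even, bounded, exponentially decaying, and bounded below near $0$. Here $\vartheta\asymp W^{-d}$.
* The block profile of the Wegner orbital model with $W^d$ orbitals, with $k_0=d$.
* $J=(1-W^2\Delta)^{-1}=\int_0^\infty e^{-t}e^{tW^2\Delta}dt$. Exponential moments of the random walk and the bound $(e^{tW^2\Delta})_{xy}\le C(tW^2)^{-d/2}+CL^{-d}$ give (J1) for small $c_0$. The local limit theorem for $t\in[1,2]$ gives (J2) with $k_0=1$.

### New results

Fix $d\geq1$ and $\kappa,\tau>0$. Throughout, **$L\ge W^{1+\tau}$ is arbitrary** and $W\ge W_0$. In the four statements below, $|E|\le2-\kappa$. No constant, including $W_0$, depends on $L$, $x$ or $E$.

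**Theorem 1.** Assume (J1), (J2), (X1), (X2), and fix an integer $p\ge2$. Then
$$|s_x(E+i0)-\Phi^{(p)}_x(E)|\le C_p\,\vartheta^{p/2}.$$
Here $\Phi^{(p)}_x$ is given by the finite linear system (13) below. It is holomorphic on a complex neighbourhood $\Omega$ of $[-2+\kappa,2-\kappa]$ that does not depend on $W$, $L$ or $p$, and $|\Phi_x^{(p)}-m|\le C_p\vartheta$ on $\Omega$. In particular,
$$|\rho_x(E)-\rho_{sc}(E)|\le C\vartheta.\tag{1}$$

Write $\Theta=m^2J(1-m^2J)^{-1}$, so that $1+\Theta=(1-m^2J)^{-1}$.

**Theorem 2.** In the complex Gaussian case, under (J1) and (J2),
$$s_x(E+i0)=m+m\big((1+\Theta)\beta\big)_x+O(\vartheta^3),$$
$$\beta_y=\Theta_{yy}^2+\sum_u\Theta_{uy}^2(\Theta_{uu}+\Theta_{uy})+\sum_{u,v}\Theta_{yu}\Theta_{uv}^2\Theta_{vy}.$$
Here the squares are squares of matrix entries. In particular, $|\rho_x-\rho_{sc}|\le C\vartheta^2$.

**Corollary 3.** Let $\chi(E)=\dfrac{E^4-4E^2+2}{2\pi\sqrt{4-E^2}}$. For the Laplacian model in $d=2$,
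$$\rho_x(E)=\rho_{sc}(E)+\chi(E)\,\frac{(\ln W)^2}{4\pi^2W^4}+O\Big(\frac{\ln W}{W^4}\Big).\tag{2}$$
In $d\ge3$, with $\mathsf g_d=(-\Delta_{\mathbb Z^d})^{-1}_{00}$,
$$\rho_x(E)=\rho_{sc}(E)+\chi(E)\,\mathsf g_d^2\,W^{-4}+O(W^{-5}).\tag{3}$$

**Corollary 4.** Let $I\subset[-2+\kappa,2-\kappa]$ be a fixed interval. Suppose that for each $k$ there is $A_k$ with $\sup_I|\rho_x^{(k)}|\le W^{A_k}$ for large $W$. Then, for $W\ge W_0(n)$, the estimates (1)–(3) may be differentiated $n$ times on $I$ with the same orders of error.

The hypothesis holds whenever $L\le W^A$ for a fixed $A$. By [DL] and [DPS], it also holds for the Laplacian model in $d=2,3$, on their energy intervals and uniformly in their volumes.

Thus both the semicircle estimate and the derivative estimate of [DL] become sharp asymptotics. Since the bounds are uniform in $L$, (1)–(3) hold almost everywhere in the bulk for every weak limit of $\rho_x\,dE$ as $L\to\infty$. In particular they hold in infinite volume.

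I do not treat the spectral edges or the range $L<W^{1+\tau}$. I do not prove infinite-volume smoothness for general profiles. The papers [DL, DPS] are used only in the last sentence of Corollary 4.

### Method

We condition on the entries outside a box of side $R=W^{1+6\delta}$. This leaves the box with an arbitrary Hermitian boundary condition, as in the mean-field reduction of [BEYY].

Shifting the diagonal entries in the box smooths the averaged resolvent on the scale $(RW)^{-d/2}$. This device goes back to Wegner, and [FZ] combine it with local laws in $d=1$.

The smoothing scale is smaller than $W^{-d}$. The main step is therefore a local law below the smoothing scale that holds *for every boundary condition* (Sections 3–5). Loop equations then give the expansion.

## 2. Conventions and the variance profile

A quantity is *negligible* if it is $O(W^{-N})$ for every $N$. An event holds *w.h.p.* if its complement has negligible probability.

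By (J1) and (J2), $c_0W^{-d}\le\vartheta\le CW^{-dc_0/(1+c_0)}$. Fix $\delta>0$ so small that $K=W^\delta$ satisfies $K^{300d}\le\min(W^\tau,\vartheta^{-1})$. Set
$$\ell=KW,\qquad R=K^6W,\qquad \eta_*=K\,(K^5W)^{-d}.$$

**Lemma 5.**

(a) There is $c_*\in(0,c_0/2]$ such that, on $\Omega=\{|\operatorname{Re}z|<2-\kappa/2,\ \operatorname{Im}z>-c_*\}$,
$$\sum_y|\Theta_{xy}|e^{c_*|x-y|/W}\le C,\qquad|\Theta_{xy}|\le C\vartheta.$$

(b) There is an integer $n_*\asymp K^{11}$ with $(J^{n_*})_{xy}\le C(K^5W)^{-d}$. Moreover, $(J^j)_{xy}$ is negligible for $j\le n_*$ and $|x-y|\ge R/100$.

*Proof.* (a) Let $|\zeta|\le1$, $\|u\|_\infty=|u_x|=1$ and $\epsilon=\|(1-\zeta J)u\|_\infty$. Then
$$\sum_y(J^k)_{xy}|u_x-\zeta^ku_y|^2\le2-2\operatorname{Re}\big(\bar u_x\zeta^k(J^ku)_x\big)\le2k\epsilon.$$
Add these inequalities for $k=k_0$ and $k_0+1$. By (J2), some $y$ satisfies $|u_x-\zeta^ku_y|\le C\sqrt\epsilon$ for both values of $k$. Hence $|1-\zeta|\le C\sqrt\epsilon$, that is,
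$$\|(1-\zeta J)^{-1}\|_{\infty\to\infty}\le C|1-\zeta|^{-2}.$$

This bounds $1+\Theta$ for $\operatorname{Im}z\ge0$, where $|1-m^2|\ge c$. A Neumann series extends the bound to $\Omega$. Conjugating $J$ by the weight $y\mapsto e^{-c_*|y-x|/W}$ changes it by $O(c_*)$ in norm, so for small $c_*$ the conjugated inverse is also bounded. Its $x$-th row gives the first claim. The second follows from $\Theta=m^2(1+\Theta)J$.

(b) We use Nash's argument. Let $2k\in\{k_0,k_0+1\}$, $W'=\lfloor c_0W\rfloor$ and $s=\lfloor K^5\rfloor$. By (J2),
$$\mathcal E(f):=\|f\|_2^2-\|J^kf\|_2^2\ge cW^{-d}\sum_{|h|\le W'}\|f-f(\cdot+h)\|_2^2.$$
Let $Af$ be the average of $f(\cdot+h)$ over $h\in[0,sW')^d$. Write $h=\sum_{j=0}^{s-1}\lfloor(h+j)/s\rfloor$ coordinatewise. Each summand lies in $[0,W']^d$ and takes each value for at most $s^d$ choices of $h$. Hence $\|f-Af\|_2^2\le Cs^2\mathcal E(f)$. Also $\|Af\|_2^2\le (sW')^{-d}\|f\|_1^2$.

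So $a_j=\|J^{kj}\delta_x\|_2^2$ satisfies $a_j\le Cs^2(a_j-a_{j+1})+C(sW)^{-d}$. Therefore $a_j\le e^{-cj/s^2}+C(sW)^{-d}$. Take $n_*=2k\lceil K^{11}\rceil$ and use Cauchy–Schwarz.

For the last claim, let $J'$ be $J$ with the entries $|x-y|>K^{1/4}W$ deleted. This changes $J^j$ negligibly. Carne's identity states that $(J')^j=\mathbb E\,T_{|S_j|}(J')$, where $T_i$ are the Chebyshev polynomials and $S_j$ is simple random walk on $\mathbb Z$. Since $\|T_i(J')\|_{2\to 2}\le1$,
$$((J')^j)_{xy}\le\mathbb P(|S_j|\ge K^{23/4}/100)\le2e^{-cK^{1/2}}.\qquad\square$$

## 3. A box with an arbitrary boundary condition

Fix $o\in\mathbb T$. Let $B(r)=\{x:|x-o|\le r\}$ and $\Lambda=B(R)$. A *boundary condition* is a deterministic Hermitian matrix $\Sigma$ on $\mathbb C^\Lambda$ whose rows and columns indexed by $B(R/2)$ vanish. Its norm is unrestricted, and **all estimates are uniform in $\Sigma$**.

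For $z=E+i\eta\in\Omega$ with $\eta>0$, put
$$X=E-\Sigma-H_\Lambda,\qquad G=(X+i\eta)^{-1}.$$
We identify functions with diagonal matrices. Let $\mathcal S_0(Z)$ be the diagonal matrix with entries $\sum_{y\in\Lambda}J_{xy}Z_{yy}$. By [HRS] and [AEK, Prop. 2.1], the equation
$$M^{-1}=z-\Sigma-\mathcal S_0(M)$$
has a unique solution with $\operatorname{Im}M<0$. This solution has the form $\int(z-t)^{-1}\nu(dt)$, where $\nu$ is a positive matrix-valued measure of total mass $1$. In particular $\|M\|\le1/\eta$.

**Lemma 6.** There is $c_1\in(0,\frac12]$ with the following property. Let $3\ell\le r\le R/2$, and let $v$ be supported in $\Lambda$ with $|v|\le1/\eta_*$. Suppose that $|v-m|\le c_1$ on $B(r)$, and that $|v_x(z-(Jv)_x)-1|\le\epsilon$ on $B(r-\ell)$. Then $|v-m|\le C\epsilon+\text{negligible}$ on $B(r-2\ell)$.

*Proof.* Put $u=(v-m)1_{B(r)}$. On $B(r-\ell)$,
$$(1-m^2J)u=m\,u\,(Ju)+O(\epsilon)+\text{negligible}.$$
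Elsewhere the left side is bounded. Let $\omega(y)=\exp(-c_*\operatorname{dist}(y,B(r-2\ell))/W)$. Lemma 5(a) gives
$$\|\omega u\|_\infty\le Cc_1\|\omega u\|_\infty+C\epsilon+\text{negligible}.$$
Choose $c_1$ with $Cc_1\le\frac12$. $\square$

We decrease $\eta$ in multiplicative steps, as in [BK], and give up a boundary layer at each step. For $Q=M$ or $Q=G$, set
$$\mathsf d_r(Q,\eta)=|m|^{-1}\max_{x,y\in B(r)}|Q_{xy}-m\delta_{xy}|.$$
The integral representation gives $|\partial_\eta Q_{xy}|\le\eta^{-1}|Q_{xx}Q_{yy}|^{1/2}$. Likewise $|\partial_\eta m|\le|m|/\eta$. Integrating these bounds yields
$$\mathsf d_r(Q,\eta)\le \tfrac{c_1}2\quad\Longrightarrow\quad\mathsf d_r(Q,\eta')\le c_1\ \text{ for }\ \frac{\eta}{1+c_1/10}\le\eta'\le\eta.\tag{4}$$

**Lemma 7.** Let $\eta\in[\eta_*,1]$ and $x\in B(R/3)$. Then $M_{xy}=M_{yx}=0$ for $y\ne x$, and $M_{xx}-m$ is negligible.

*Proof.* For $x\in B(R/2)$, row and column $x$ of $M^{-1}$ vanish off the diagonal. So the same is true of $M$, and $M_{xx}(z-\mathcal S_0(M)_{xx})=1$.

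This gives $\mathsf d_{R/2}(M,\eta)\le c_1/2$ when $\eta$ is a large constant. Now alternate (4) with Lemma 6 for $\epsilon=0$. There are $O(\ln W)$ steps, so the radius decreases by $O(\ell\ln W)=o(R)$. $\square$

## 4. Approximate eigenvectors spread out

**Proposition 8.** Let $x\in B(R/8)$ and $f_y=\min(J_{xy},KW^{-d})1_{|x-y|\le\ell}$. Then w.h.p., for all $\psi\in\mathbb C^\Lambda$,
$$\sum_yf_y|\psi_y|^2\le C(K^5W)^{-d}\|\psi\|^2+K^{-1}\|X\psi\|^2.$$

We prove this first in a free model. We then transfer it using the following combination of [BBH, Thm 2.1] and [BH, Thm 2.6].

**Spectral inclusion.** Let $Z=Z_0+\sum_{i\ge1} Z_i$ be an $N\times N$ Hermitian matrix. Here $Z_0$ is deterministic, and the $Z_i$ are independent, Hermitian and centred, with $\|Z_i\|\le r$. Let $\sigma^2=\|\mathbb E(Z-Z_0)^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries.

Write the Gaussian matrix with the same mean and covariance as $Z_0+\sum A_i\gamma_i$, with $A_i$ Hermitian and $\gamma_i$ independent standard Gaussians. Put $Z_{\rm free}=Z_0\otimes1+\sum A_i\otimes s_i$, where $(s_i)$ is a free semicircular family. For $t\ge\ln N$, with probability at least $1-(N+1)e^{-t}$, the spectrum of $Z$ lies within
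$$C\big(v^{1/2}\sigma^{1/2}t^{3/4}+vt^{1/2}+r^{1/3}\sigma^{2/3}t^{2/3}+rt\big)\tag{5}$$
of the spectrum of $Z_{\rm free}$. The constant $C$ is universal.

*Proof of Proposition 8.* Put $\gamma=K^{-24-10d}$ and
$$q=\frac{W^d}{n_*K}\sum_{0\le j<n_*}J^jf,\qquad D=(1-J)q=\frac{W^d}{n_*K}(f-J^{n_*}f).$$
Then $0\le q\le1$, and $q$ is negligible outside $B(R/5)$ by Lemma 5(b).

**Step 1: the free model.** Obtain $\hat H$ from $H_\Lambda$ by replacing each $\xi$ with $\xi1_{|\xi|\le K}$ and recentring. Then $\|\hat H-H_\Lambda\|$ is negligible w.h.p. Let $\mathcal S(Z)=\mathbb E\hat HZ\hat H$.

The off-diagonal entries of $\mathcal S(Z)$ are bounded by $J_{xy}|Z_{yx}|$. Its diagonal differs from $\mathcal S_0(Z)$ by $O(\vartheta\|Z\|)$. By the Schur test and Cauchy–Schwarz,
$$\|\mathcal S(Z)-\mathcal S_0(Z)\|\le C\vartheta^{1/2}\|Z\|\le\tfrac12\gamma^2\|Z\|.\tag{6}$$

Let $A_i$ be the coefficient matrices for $\hat H$. Realize $s_i=l_i+l_i^*$ on the full Fock space, where $l_i^*l_j=\delta_{ij}$. Put $a=\sum A_i\otimes l_i$, and write $Z$ for $Z\otimes1$. Then
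$$X_{\rm free}=E-\Sigma-a-a^*,\qquad a^*Za=\mathcal S(Z),\qquad\|a\|\le2.$$
Let $P$ and $P'$ be the projections onto $B(R/4)$ and $B(R/3)$. Then $\|Pa(1-P')\|^2=\|(1-P')\mathcal S(P)(1-P')\|$ is negligible.

**Step 2: an energy identity.** Let $\psi$ be a vector of the free model with $\|\psi\|^2+\gamma^{-2}\|X_{\rm free}\psi\|^2\le1$. Put
$$M=M(E+i\gamma),\qquad V=-\operatorname{Im}M>0,\qquad Y=\operatorname{Im}M^{-1}=\gamma+\mathcal S_0(V).$$
Then $V=MYM^*$. Define $w=Y^{-1}(M^{-1}-a)\psi$. A direct computation gives
$$h:=Yw-a^*MYw=\big(X_{\rm free}+i\gamma+(\mathcal S-\mathcal S_0)(M)\big)\psi.$$
So $\|h\|\le C\gamma$ by (6). Using $V(M^*)^{-1}=MY$ and (6) again,
$$\begin{aligned}\big\|V^{1/2}((M^*)^{-1}-a)w\big\|^2&=\langle w,Yw\rangle-2\operatorname{Re}\langle w,Yw-h\rangle+\langle w,\mathcal S(V)w\rangle\\&=2\operatorname{Re}\langle w,h\rangle-\gamma\|w\|^2+\langle w,(\mathcal S-\mathcal S_0)(V)w\rangle\\&\le2\|w\|\|h\|-\tfrac\gamma2\|w\|^2.\end{aligned}$$
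Hence $\|w\|\le C$, and the left side is at most $C\gamma$.

Let $m_0=m(E)$, so that $|m_0|=1$ and $|\operatorname{Im}m_0|\ge c$. By Lemma 7, the matrices $M$, $V$, $Y$ commute with $P'$. On its range they equal $m_0$, $|\operatorname{Im}m_0|$, $|\operatorname{Im}m_0|$ respectively, up to $O(\gamma)$. Therefore
$$\|P(a-m_0)w\|\le C\gamma^{1/2},\qquad P'w=|\operatorname{Im}m_0|^{-1}P'(\bar m_0-a)\psi+O(\gamma).$$
Since $Pa(1-P')$ is negligible, it follows that
$$\|P(a-m_0)(a-\bar m_0)\psi\|\le C\gamma^{1/2}.\tag{7}$$

**Step 3: the intensity of $\psi$ is nearly harmonic.** Write $\psi=\psi_++\psi_-$, where
$$\psi_+=\frac{(a-\bar m_0)\psi}{m_0-\bar m_0},\qquad\psi_-=\frac{(m_0-a)\psi}{m_0-\bar m_0}.$$
By (7), $Pa\psi_+=m_0P\psi_+$ and $Pa\psi_-=\bar m_0P\psi_-$, up to $O(\gamma^{1/2})$.

Let $u$ be a bounded complex function that is negligible outside $B(R/4)$. Then $a^*ua=Ju+O(\gamma^2)$. Evaluating this between the vectors $\psi_\pm$ gives
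$$\langle\psi_\pm,((1-J)u)\psi_\pm\rangle=O(\gamma^{1/2}),\qquad\langle\psi_+,((1-m_0^2J)u)\psi_-\rangle=O(\gamma^{1/2}).$$
Take $u=q$ in the first relation. Take $u=(1-m_0^2J)^{-1}D$ in the second, which is allowed by Lemma 5(a). We obtain $|\langle\psi,D\psi\rangle|\le C\gamma^{1/2}$.

Thus, for a small constant $c$, the matrix $\tilde D=c\gamma^{1/2}D$ satisfies $\|\tilde D\|\le1$ and
$$\tilde D\le\tfrac14\big(\gamma+\gamma^{-1}X_{\rm free}^2\big).\tag{8}$$

**Step 4: transfer.** Let $\hat X=E-\Sigma-\hat H$. For $\alpha\in[0,1]$, consider
$$Z^\alpha=\begin{pmatrix}\gamma-\alpha\tilde D&\hat X\\\hat X&-\gamma\end{pmatrix}.$$
For $|\lambda|\le\gamma/2$, the Schur complement of $Z^\alpha_{\rm free}-\lambda$ is
$$\gamma-\lambda-\alpha\tilde D+(\gamma+\lambda)^{-1}X_{\rm free}^2\ge\gamma/4,$$
by (8). So $Z^\alpha_{\rm free}$ has no spectrum in $[-\gamma/2,\gamma/2]$.

For $Z^\alpha$ we have $\sigma\le2$, $v\le C\vartheta^{1/2}$ and $r\le2K\vartheta^{1/2}$. With $t=K$, the distance (5) is at most $CK^2\vartheta^{1/6}\le\gamma/4$. A union bound over a grid in $\alpha$ of mesh $\gamma/8$ shows that w.h.p. every $Z^\alpha$ is invertible.

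On this event, $\gamma-\alpha\tilde D+\gamma^{-1}\hat X^2$ is invertible for all $\alpha\in[0,1]$. It is positive at $\alpha=0$, hence also at $\alpha=1$. So w.h.p. $D\le C\gamma^{1/2}(1+\gamma^{-2}X^2)$.

Finally, $\|f\|_1\le1$ and Lemma 5(b) give
$$f=J^{n_*}f+n_*KW^{-d}D\le C(K^5W)^{-d}(1+\gamma^{-2}X^2).$$
The coefficient of $X^2$ is at most $K^{-1}$ by the choice of $\delta$. $\square$

## 5. A local law below the smoothing scale

Put $\Psi=K^{-c_0/3}$.

**Proposition 9.** For each $z\in\Omega$ with $\eta\in[\eta_*,1]$, w.h.p.
$$\max_{x,y\in B(R/10)}|G_{xy}-m\delta_{xy}|\le\Psi.$$

*Proof.* We use the standard large deviation bounds [EKYY, App. B]. Let the coefficients $b$ be independent of row $x$, and let sums run over $k,l\ne x$. For any fixed $\epsilon>0$, w.h.p.,
$$\Big|\sum_k H_{xk}b_k\Big|^2\le W^\epsilon\sum_k J_{xk}|b_k|^2,$$
$$\Big|\sum_{k,l} H_{xk}b_{kl}H_{lx}-\sum_k J_{xk}b_{kk}\Big|^2\le W^\epsilon\sum_{k,l} J_{xk}J_{xl}|b_{kl}|^2.\tag{9}$$

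For $x\in B(R/2)$, row $x$ of $\Sigma$ vanishes. Hence
$$zG_{xy}=\delta_{xy}+\sum_{k\in\Lambda}H_{xk}G_{ky}.\tag{10}$$
Since $\sum_k|H_{xk}|^2\le2$ w.h.p., this gives $\mathsf d_{R/8}(G,\eta)\le c_1/2$ when $\eta$ is a large constant $C'$.

By (4) and $O(\ln W)$ iterations, it suffices to prove the following for $\eta\in[\eta_*,C']$ and $R/10\le r\le R/8$. *Outside an event of negligible probability, $\mathsf d_r(G,\eta)\le c_1$ implies $|G_{xy}-m\delta_{xy}|\le\Psi$ on $B(r-2\ell)$.*

Assume $\mathsf d_r(G,\eta)\le c_1$. Then the entries of $G$ in $B(r)$ are bounded, and the diagonal ones are bounded below. Let $x\in B(r-\ell)$ and $y\in B(r)$. We claim that
$$\sum_kJ_{xk}\big(|G_{ky}|^2+|G_{yk}|^2\big)\le CK^{-c_0}.\tag{11}$$
Split $J_{xk}$ into three parts.

* For the part $f_k$, apply Proposition 8 to $\psi=Ge_y$ and to $\psi=G^*e_y$. Here $\|\psi\|^2=|\operatorname{Im}G_{yy}|/\eta\le C/\eta_*$ and $\|X\psi\|\le1$. The contribution is $O(K^{-1})$.
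* The rest of $J_{xk}$ on $|x-k|\le\ell$ has total mass at most $(KW^{-d})^{-c_0}\sum_kJ_{xk}^{1+c_0}\le CK^{-c_0}$. It multiplies bounded entries.
* The part with $|x-k|>\ell$ is negligible, since $\|G\|\le1/\eta_*$.

This proves (11).

Let $G^{(x)}_{kl}=G_{kl}-G_{kx}G_{xl}/G_{xx}$. This is the resolvent with site $x$ removed, so it is independent of row $x$. By (11), each of
$$\sum_kJ_{xk}|G^{(x)}_{ky}|^2,\qquad\sum_{k,l}J_{xk}J_{xl}|G^{(x)}_{kl}|^2,\qquad\sum_kJ_{xk}|G^{(x)}_{kk}-G_{kk}|$$
is $O(K^{-c_0})$. Also $|H_{xx}|\le K^{-1}$ w.h.p. Apply (9) to the Schur formulas
$$G_{xy}=G_{xx}\sum_kH_{xk}G^{(x)}_{ky}\quad(y\ne x),\qquad G_{xx}^{-1}=z-H_{xx}-\sum_{k,l}H_{xk}G^{(x)}_{kl}H_{lx}.$$
It follows that $G_{xy}$ for $y\neq x$, and $G_{xx}(z-\sum_kJ_{xk}G_{kk})-1$, are both $O(W^\epsilon K^{-c_0/2})$. Choose $\epsilon$ small and apply Lemma 6. $\square$

## 6. The loop equations

Fix $p\ge2$. Write $G_{ab}=m\delta_{ab}+g_{ab}$. The derivative in $H_{kx}$ acts by $\partial_{kx}G_{ab}=G_{ak}G_{xb}$. The cumulant expansion [KKP] reads
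$$\mathbb E[H_{xk}f]=\sum_{r=1}^p\mathbb E[\mathcal D^{(r)}_{xk}f]+\text{error}.\tag{12}$$
For $k\ne x$,
$$\mathcal D^{(r)}_{xk}=\sum_{i+j=r}\frac{\mathcal C^{i+1,j}}{i!\,j!}\,\partial_{xk}^i\partial_{kx}^j,$$
where $\mathcal C^{i,j}$ is the joint cumulant of $i$ copies of $H_{xk}$ and $j$ copies of $H_{kx}$. For $k=x$, $\mathcal D^{(r)}_{xx}=\mathcal C^{r+1,0}\partial_{xx}^r/r!$.

The coefficients of $\mathcal D^{(r)}_{xk}$ are $O(J_{xk}^{(r+1)/2})$. For $k\ne x$ we have $\mathcal D^{(1)}_{xk}=J_{xk}(\partial_{kx}+\iota\partial_{xk})$, where $\iota=1$ if $H$ is real and $\iota=0$ otherwise.

Formula (12) is exact for polynomials of degree at most $p$ in $H_{xk}$ and its conjugate. So by Taylor's theorem and Cauchy–Schwarz, the error is at most
$$CJ_{xk}^{(p+2)/2}\Big(\mathbb E\sup_{|t|\le|H_{xk}|}|\nabla^{p+1}f(t)|^2\Big)^{1/2},$$
where $f(t)$ denotes $f$ with $H_{xk}$ replaced by $t$.

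Equation (10) is equivalent to $g_{xy}=m\sum_kH_{xk}G_{ky}-m^2G_{xy}$. This motivates the following deterministic system. Treat the $g_{ab}$, for $a,b\in\mathbb T$, as commuting indeterminates. For each monomial $F$ of degree $n-1<p$, require
$$\langle g_{xy}F\rangle=m\sum_{k\in\mathbb T}\sum_{r=1}^p\big\langle\mathcal D^{(r)}_{xk}(G_{ky}F)\big\rangle-m^2\langle G_{xy}F\rangle.\tag{13}$$

The unknowns are the arrays $\mu_n(x_1,y_1,\dots,x_n,y_n)=\langle g_{x_1y_1}\cdots g_{x_ny_n}\rangle$ for $1\le n\le p$, with $(x_1,y_1)=(x,y)$. We expand the right side into monomials, set $\langle1\rangle=1$, and discard monomials of degree greater than $p$.

The arrays are not assumed symmetric. In the terms $\mathcal L_j$ below, the factors keep their order. In all other terms they are ordered by any fixed rule that does not depend on $p$. The system involves neither $\Lambda$ nor $\Sigma$.

**Lemma 10.** For $z\in\Omega$, the system (13) has a unique solution $\mu=\mu^{(p)}$, which is holomorphic in $z$. Moreover:

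(a) $\|\mu_n\|_\infty\le C\vartheta^{n/2}$, and $\|\mu_1\|_\infty\le C\vartheta$.

(b) In the complex Gaussian case, $\|\mu_n\|_\infty\le C\vartheta^{\lceil n/2\rceil}$.

(c) For $n\le p<p'$, $\|\mu_n^{(p')}-\mu_n^{(p)}\|_\infty\le C_{p'}\vartheta^{p/2}$.

We define $\Phi^{(p)}_x=m+\mu_1^{(p)}(x,x)$.

*Proof.* **Classification of terms.** Since $\partial_{kx}G_{ky}=G_{kk}G_{xy}$ and $\sum_kJ_{xk}=1$, the last term of (13) turns $m\sum_kJ_{xk}G_{kk}G_{xy}F$ into $m\sum_kJ_{xk}g_{kk}G_{xy}F$.

Call $k$ *old* if it equals one of the $2n$ indices, and *new* otherwise. The *weight* of a family of terms is the sum over $k$ of their absolute coefficients, each multiplied by $e^{c_*|x-k|/W}$.

*New $k$, $r=1$.* These terms have degree $n$ or $n+1$, and weight $O(1)$. Those of degree $n$ come from the constant part of a factor $G_{xy}$, $G_{xy_j}$ or, if $\iota=1$, $G_{x_jx}$. They have the form
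$$(\mathcal L_j\mu_n)(\mathbf x)=1(\text{position }j\text{ of }\mathbf x\text{ holds the value }x)\sum_km^2J_{xk}\,\mu_n(\mathbf x^{j,k}).$$
Here $j$ runs over the positions of $y_1,\dots,y_n$, and also of $x_2,\dots,x_n$ if $\iota=1$. The tuple $\mathbf x^{j,k}$ is $\mathbf x$ with both the first position and position $j$ changed to $k$. We let this sum run over all $k$, and put the correction in the next class.

*Old $k$.* There are at most $2n$ such $k$, so the weight is $O(\vartheta^{(r+1)/2})$. At least $n-1-r$ factors of $F$ are not differentiated. So the degree is at least $n-(r+1)$.

*New $k$, $r\ge2$.* The weight is $O(\vartheta^{(r-1)/2})$. To produce a constant, the factor $G_{ky}$ needs at least one derivative. A factor $g_{ab}$ of $F$ needs at least two, because $k\neq a,b$. So the degree is at least $n-\lfloor(r+1)/2\rfloor\ge n-(r-1)$.

Thus (13) has the form
$$\mu=\mathcal L\mu+\mathcal K\mu+b,\qquad\mathcal L=\sum_j\mathcal L_j,$$
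where $b$ collects the terms of degree $0$. Each family of terms in $\mathcal K\mu+b$ is of one of two kinds:

* it has degree $n+1$ and weight $O(1)$; or
* it has some degree $n'$ and weight $O(\vartheta^{\max(1,n-n')/2})$.

**Inversion.** For a nonempty set $\mathcal A\subset\mathbb T$, let $\omega(\mathbf x)=e^{-c_*t/W}$, where $t$ is the largest distance from an index of $\mathbf x$ to $\mathcal A$. Put
$$\|\mu\|_{\theta,\mathcal A}=\max_n\theta^{-n}\|\omega\mu_n\|_\infty.$$
Each term introduces only the one index $k$. So for $\vartheta^{1/2}\le\theta\le1$,
$$\|\mathcal K\|\le C(\theta+\vartheta^{1/2}/\theta),\qquad\|b\|\le C\vartheta^{1/2}/\theta.$$

Let $\mathcal T_j$ be $\mathcal L_j$ with $m^2J$ replaced by $\Theta$. It is bounded by Lemma 5(a), and $\mathcal T_j=\mathcal L_j+\mathcal L_j\mathcal T_j$. For $i\ne j$, the indicator in $\mathcal T_j$ fixes the summation index of $\mathcal L_i$. Hence $\|\mathcal L_i\mathcal T_j\|\le C\vartheta$, and
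$$(1-\mathcal L)\Big(1+\sum_j\mathcal T_j\Big)=1-\sum_{i\ne j}\mathcal L_i\mathcal T_j=1+O(\vartheta).$$
So $(1-\mathcal L)^{-1}$ is bounded, and it preserves degree. For a large constant $C_2$ we conclude that
$$\|(1-\mathcal L-\mathcal K)^{-1}\|_{\theta,\mathcal A}\le C\qquad\text{for }\ C_2\vartheta^{1/2}\le\theta\le1/C_2.\tag{14}$$
This gives existence, uniqueness and holomorphy.

**Bounds.** Taking $\mathcal A=\mathbb T$ and $\theta=C_2\vartheta^{1/2}$ gives the first bound in (a).

For new $k$, second derivatives of $G_{ky}$ have no constant term. Indeed, the only product whose first two factors are diagonal is $G_{kk}G_{xx}G_{ky}$, and $k\ne y$. So $b_1=O(\vartheta)$. Also $(\mathcal K\mu)_1=O(\vartheta)$ by the first bound. Hence $\mu_1=O(\vartheta)$.

In the Gaussian case only $r=1$ occurs, so
$$\|\mu_n\|_\infty\le C\|\mu_{n+1}\|_\infty+C\vartheta\max_{n'\ge n-2}\|\mu_{n'}\|_\infty.$$
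Induction over odd $n$ gives (b).

Finally, by (a), the arrays $(\mu_n^{(p')})_{n\le p}$ solve the system of order $p$ up to $O(\vartheta^{p/2})$. Then (14) with $\theta=1/C_2$ gives (c). $\square$

**Proposition 11.** Let $z\in\Omega$ with $\eta\in[\eta_*,1]$, and let $n\le p$. If all indices lie in $B(R/40)$, then
$$\big|\mathbb E[g_{x_1y_1}\cdots g_{x_ny_n}]-\mu^{(p)}_n(\mathbf x)\big|\le C\vartheta^{p/2}.$$

*Proof.* Let $\hat\mu_n$ be the true moments, set to $0$ if some index lies outside $\Lambda$. The residual $(1-\mathcal L-\mathcal K)\hat\mu-b$ is $O(W^C)$ everywhere, because $\|G\|\le1/\eta_*$.

Suppose all indices lie in $B(R/20)$. Then the terms with $k\notin B(R/10)$ are negligible. For the other $k$, apply (12) to $f=G_{ky}F$.

By Proposition 9, w.h.p. the entries of $G$ in $B(R/10)$ are at most $2$. Also $|H_{xk}|\le K\vartheta^{1/2}$ w.h.p. By the resolvent identity, those entries then stay below $3$ when $H_{xk}$ is replaced by any $t$ with $|t|\le|H_{xk}|$. They are always at most $1/\eta_*$. So the errors in (12) sum to $O(\vartheta^{p/2})$.

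The discarded monomials of degree greater than $p$ contribute $O(\Psi^p)$, again by Proposition 9. So the residual is $O(\Psi^p)$ for such indices.

Take $\mathcal A=B(R/40)$. The weight $\omega$ is negligible as soon as one index leaves $B(R/20)$. Therefore (14) with $\theta=1/C_2$ gives $\|\hat\mu-\mu^{(p)}\|_{\theta,\mathcal A}\le C\Psi^p$.

Apply this with $p$ replaced by a fixed $p'$ so large that $\Psi^{p'}\le\vartheta^{p/2}$, and use Lemma 10(c). $\square$

## 7. Return to the real axis

**Lemma 12.** Let $o\in S\subset\mathbb T$ and $\operatorname{Im}z>0$. Put $f(w)=\mathbb E(z+w1_S-H)^{-1}_{oo}$. For $\operatorname{Im}w>0$,
$$|f^{(k)}(w)|\le C_k(|S|W^d)^{k/2}/\operatorname{Im}w.$$

*Proof.* The resolvent entry is at most $1/\operatorname{Im}w$ in modulus. A real shift of $w$ is a translation of the variables $\xi_{xx}$, $x\in S$. So $f^{(k)}(w)$ is the expectation of the resolvent entry times
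$$\mathcal Y=\sum_{\alpha\in\mathbb N^S,\ |\alpha|=k}\frac{k!}{\alpha!}\prod_{x\in S}J_{xx}^{-\alpha_x/2}\,\frac{\varphi_x^{(\alpha_x)}}{\varphi_x}(\xi_{xx}).$$
Factors with $\alpha_x\ge1$ have mean zero, so terms with different supports are orthogonal. At most $C_k|S|^k$ pairs $(\alpha,\alpha')$ have equal supports. By (J2) and (X2), $\mathbb E\mathcal Y^2\le C_k(|S|W^d)^k$. $\square$

Take $S=\mathbb T$ and integrate twice in $\operatorname{Im}w$. This shows that $s_o$ extends smoothly to the real axis, with each derivative bounded by a power of $L$. So $\rho_o$ is well defined and smooth, and the hypothesis of Corollary 4 holds when $L\le W^A$.

**Lemma 13.** Let $\Phi$ be holomorphic and bounded by a constant on $\Omega$. Suppose that $|\mathbb EG_{oo}(z)-\Phi(z)|\le\epsilon$ for every boundary condition and every $z\in\Omega$ with $\eta_*\le\operatorname{Im}z\le1$. Then for $|E|\le2-\kappa$ and every $N$,
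$$|s_o(E+i0)-\Phi(E)|\le C_N(\epsilon+W^{-N}).$$

*Proof.* Let $w_0=2i\eta_*$ and $|w-w_0|\le\eta_*$. Let $H'$ be $H$ with the entries between $B(R/2)$ and $\Lambda^c$ deleted. By (X2), $E-H_{\Lambda^c}$ is almost surely invertible. Hence
$$\mathcal G=(E+w1_\Lambda-H)^{-1},\qquad\mathcal G'=(E+w1_\Lambda-H')^{-1}$$
exist, and their $\Lambda\times\Lambda$ blocks have norm at most $1/\eta_*$.

The $\Lambda\times\Lambda$ block of $\mathcal G'$ is $G(E+w)$, with
$$\Sigma=H'_{\Lambda\Lambda^c}(E-H_{\Lambda^c})^{-1}H'_{\Lambda^c\Lambda}.$$
This $\Sigma$ is Hermitian, vanishes on $B(R/2)$, and is independent of $H_\Lambda$. Conditioning on it gives $|\mathbb E\mathcal G'_{oo}-\Phi(E+w)|\le\epsilon$.

Next we compare $\mathcal G$ with $\mathcal G'$. For any $y$, the Ward identity gives
$$\eta_*\max(|\mathcal G_{oy}|^2,|\mathcal G_{yo}|^2)\le|\operatorname{Im}\mathcal G_{yy}|.$$
Also $\mathcal G_{yy}=(\zeta-H_{yy})^{-1}$, with $\zeta$ independent of $H_{yy}$. Integrating over $H_{yy}$ gives $\mathbb E|\operatorname{Im}\mathcal G_{yy}|\le CW^{d/2}$. The same bounds hold for $\mathcal G'$. By the resolvent identity and Cauchy–Schwarz,
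$$\mathbb E|\mathcal G_{oo}-\mathcal G'_{oo}|\le CW^{d/4}\eta_*^{-3/2}\sum_{x\in B(R/2),\,y\notin\Lambda}J_{xy}^{1/2}.$$
By (J1), this is negligible uniformly in $L$.

For $t\ge0$, put $f_t(w)=\mathbb E(E+it+w1_\Lambda-H)^{-1}_{oo}-\Phi(E+w)$. We have shown that $|f_0|\le\epsilon+\text{negligible}$ on the disc $|w-w_0|\le\eta_*$. By dominated convergence, $f_t\to f_0$ boundedly on that disc as $t\downarrow0$.

For $t>0$ and $k\ge2$, Taylor's formula from $w_0$ to $0$ and Lemma 12 with $S=\Lambda$ give
$$\Big|f_t(0)-\sum_{j<k}f_t^{(j)}(w_0)\frac{(-w_0)^j}{j!}\Big|\le C_k(RW)^{dk/2}\int_0^{2\eta_*}u^{k-2}\,du\le C_k\eta_*^{-1}K^{-k}.$$
The last step uses $\eta_*(RW)^{d/2}=K^{1-2d}\le K^{-1}$.

Let $t\downarrow0$. By Cauchy's estimates, the limit of the sum is at most $2^k(\epsilon+\text{negligible})$. Now choose $k$ large. $\square$

**Proof of Theorem 1.** Apply Lemma 13 with $\Phi=\Phi_o^{(p)}$. Proposition 11 with $n=1$ supplies $\epsilon=C\vartheta^{p/2}$. The stated properties of $\Phi_o^{(p)}$ are in Lemma 10. The case $p=2$ gives (1). $\square$

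## 8. Proof of Theorem 2

By Lemmas 13 and 5(a), it suffices to prove the formula for $\mathbb EG_{oo}(z)$ with $\eta\in[\eta_*,1]$. In this section $\langle\cdot\rangle$ denotes the true expectation.

By Proposition 11 and Lemma 10(b), a monomial of degree $n\le6$ with indices in $B(R/40)$ has expectation $O(\vartheta^{\lceil n/2\rceil})$. Gaussian integration by parts gives, up to negligible errors,
$$\langle g_{xy}F\rangle=m\sum_kJ_{xk}\big\langle g_{kk}G_{xy}F+G_{ky}\,\partial_{kx}F\big\rangle.\tag{15}$$
All sums below are against $J$ or $\Theta$, whose tails beyond distance $\ell$ are negligible. So each step shrinks the ball of admissible indices by only $O(\ell)$.

Lemma 5(a) gives the following rule.

**(R)** Let $U,h=O(\vartheta^j)$. Suppose that $U=m^2JU+h+O(\vartheta^{j+1})$ off a set of boundedly many sites. Then $U=(1+\Theta)h+O(\vartheta^{j+1})$ off that set.

In each step below, $U(x)$ is the moment under study, viewed as a function of $x$. We repeatedly use $m^2J(1+\Theta)=\Theta$.

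**(i)** *If $F$ has degree $3$ and does not contain the index $x$, then $\langle g_{xx}F\rangle=O(\vartheta^3)$.*

In (15), every term other than $m^2JU$ either has degree $5$, or has degree $4$ and weight $O(\vartheta)$. Apply (R) with $h=0$.

**(ii)** *For distinct $x,y,w$, $\langle g_{xx}g_{yy}g_{ww}\rangle=O(\vartheta^3)$.*

Besides $m^2JU$, equation (15) contains $\langle g_{kk}g_{xx}g_{yy}g_{ww}\rangle$, $\langle G_{kx}G_{yk}g_{xy}g_{ww}\rangle$, and the latter with $y$ and $w$ exchanged. For new $k$, these are $O(\vartheta^3)$ by (i). Old $k$ give degree at least $3$ and weight $O(\vartheta)$. Apply (R).

**(iii)** *For distinct $x,y,u,v$,*
$$\langle g_{xy}g_{yx}\rangle=m^2\Theta_{xy}+O(\vartheta^2),\qquad\langle g_{xy}g_{yx}g_{uv}g_{vu}\rangle=m^4\Theta_{xy}\Theta_{uv}+O(\vartheta^3).$$

Let $F'=1$ or $F'=g_{uv}g_{vu}$. Within the stated errors, the only term of (15) that contributes is $m\sum_kJ_{xk}\langle G_{ky}G_{yk}G_{xx}F'\rangle$. Within the same errors, it equals $m^2JU+m^4J_{xy}\langle F'\rangle$. Apply (R).

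**(iv)** *For distinct $x,y,w$,*
$$\langle g_{xy}g_{yw}g_{wx}\rangle=m^3\Big(\Theta_{xy}\Theta_{xw}+\Theta_{xy}\Theta_{yw}+\Theta_{xw}\Theta_{yw}+\sum_v\Theta_{xv}\Theta_{yv}\Theta_{wv}\Big)+O(\vartheta^3).$$

The term of (15) containing $g_{kk}$ is $O(\vartheta^3)$ by (i). By (i) and (iii), the other two terms are, up to $O(\vartheta^3)$,
$$m\sum_kJ_{xk}\langle G_{ky}G_{yk}g_{xw}g_{wx}\rangle=m^3\Theta_{xy}\Theta_{xw},$$
$$m\sum_kJ_{xk}\langle G_{ky}g_{yw}G_{wk}G_{xx}\rangle=m^2JU+m^5(J_{xy}+J_{xw})\Theta_{yw}.$$
Apply (R).

**(v)** Let $U(x)=\langle g_{xx}g_{yy}\rangle$ and $h=(1-m^2J)U$. By (15),
$$h(x)=m\sum_kJ_{xk}\langle g_{kk}g_{xx}g_{yy}+G_{kx}G_{xy}G_{yk}\rangle.$$
By (iii), $h(y)=m^2\Theta_{yy}+O(\vartheta^2)$.

Now let $x\ne y$. The sites $k=x,y$ contribute $m^4(J_{xx}+J_{xy})\Theta_{xy}+O(\vartheta^3)$. For the other $k$, use (ii) and (iv). The total is
$$h(x)=m^2\Big(\Theta_{xy}(\Theta_{xx}+\Theta_{xy})+\sum_v\Theta_{xv}^2\Theta_{vy}\Big)+O(\vartheta^3).$$
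Therefore $(JU)(y)=m^{-2}(\Theta h)(y)=\beta_y+O(\vartheta^3)$.

Finally, (15) with $F=1$ reads
$$\langle g_{yy}\rangle=m^2\sum_kJ_{yk}\langle g_{kk}\rangle+m\beta_y+O(\vartheta^3).$$
Applying $1+\Theta$ proves the formula. By Lemma 5(a), $\beta=O(\vartheta^2)$. $\square$

## 9. Proofs of the corollaries

**Proof of Corollary 3.** In the Laplacian model, $\vartheta=J_{00}$. Put $\vartheta_2=\sum_xJ_{0x}^2\ge\vartheta^2$.

The matrix $1+\Theta$ is symmetric and bounded on $\ell^\infty$, so it is bounded on $\ell^2$. Hence $\sum_x|\Theta_{0x}|^2\le C\vartheta_2$ and $\Theta_{00}=m^2\vartheta+O(\vartheta_2)$. It follows that $\beta=m^4\vartheta^2+O(\vartheta\vartheta_2)$. Since $\beta$ is constant on $\mathbb T$,
$$m(1+\Theta)\beta=\frac{m^5}{1-m^2}\,\vartheta^2+O(\vartheta\vartheta_2)\qquad\text{on }\Omega.\tag{16}$$

Write $E=2\cos\phi$, so that $m=e^{-i\phi}$. Then
$$-\frac1\pi\operatorname{Im}\frac{m^5}{1-m^2}=\frac{\cos4\phi}{2\pi\sin\phi}=\chi(E).$$

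Since $L\ge W^{1+\tau}$, the numbers $\vartheta$ and $\vartheta_2$ differ negligibly from their values on $\mathbb Z^d$. Those values are, for $j=1$ and $j=2$ respectively,
$$\int_{[-\pi,\pi]^d}\Big(1+2W^2\sum_i(1-\cos k_i)\Big)^{-j}\frac{dk}{(2\pi)^d}.$$

* For $d=2$: $\ \vartheta=\dfrac{\ln W}{2\pi W^2}+O(W^{-2})$ and $\vartheta_2=O(W^{-2})$.
* For $d\ge3$: $\ \vartheta=\mathsf g_dW^{-2}+O(W^{-3})$ and $\vartheta_2=O(W^{-3})$.

Theorem 2 and (16) now give (2) and (3). $\square$

**Proof of Corollary 4.** We use the Landau–Kolmogorov inequality for sup norms on $I$:
$$\|f^{(n)}\|\le C\big(\|f\|+\|f\|^{1-n/k}\|f^{(k)}\|^{n/k}\big),\qquad 1\le n<k.$$
Apply it to $f=\rho_x+\pi^{-1}\operatorname{Im}\Phi^{(p)}_x$, with $k=n+1$ and $p$ large. Theorem 1 and the hypothesis give $\|f^{(n)}\|\le C\vartheta^3$. Cauchy's estimate for $\Phi_x^{(p)}-m$ then gives the differentiated form of (1).

In the Laplacian model, $\Phi_x^{(p)}-m-m(1+\Theta)\beta$ is $O(\vartheta^3)$ on $I$ and $O(\vartheta)$ on $\Omega$. The inequality with $k=4n$ bounds its $n$-th derivative by $C\vartheta^{5/2}$. This is within the errors of (2) and (3). Finally, (16) holds on $\Omega$, so it may be differentiated by Cauchy's estimate. $\square$
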